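\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mtp}{\mathrm{MTP}_2}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hypo}{hypo}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Existence and Consistency of the MLE\\ for Totally Positive Log-Concave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

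\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Robeva, Sturmfels, Tran and Uhler on log-concave densities that are log-supermodular ($\mtp$) or log-$L^\natural$-concave (LLC). In every dimension, the maximum likelihood estimator (MLE) exists and is unique from three samples in the first case and from two in the second, and it is strongly consistent. The proof rests on one symmetric convex set attached to the sample. Total positivity makes this set closed under coordinatewise absolute value, which forces it to have positive volume and so bounds the likelihood. The same set supplies a kernel density estimate that is close to both the MLE and the true density. We need neither the support of the MLE, nor an estimate of its maximum, nor a uniform law of large numbers.
\end{abstract}

\section{Introduction}

Suppose that we observe points $x_1,\dots,x_n\in\R^d$, drawn independently from an unknown density $f_0$. Given positive weights $w_i$ with sum one, a shape-constrained MLE of $f_0$ is a maximizer of
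\[
\ell(f)\,=\,\sum_{i=1}^n w_i\log f(x_i)
\]
over a prescribed class of densities. This approach goes back to Grenander \cite{Gre} for monotone densities and to Walther \cite{Wal} for log-concave ones; see \cite{Sam} for a survey. The multivariate log-concave MLE exists once there are $d+1$ samples \cite{CSS}, and it is consistent \cite{CS,DSS}.

Positive dependence lowers the number of samples required. A function $g:\R^d\to[0,\infty)$ is \emph{log-concave} if $\log g$ is concave, where $\log 0=-\infty$. It is $\mtp$ \cite{FKG} if
\begin{equation}\label{eq:mtp}
g(x)\,g(y)\,\le\, g(x\wedge y)\,g(x\vee y)\qquad\text{for all }x,y\in\R^d,
\end{equation}
with minima and maxima taken in each coordinate. Writing $\one=(1,\dots,1)$, it is \emph{LLC} \cite{Mur} if it has the stronger property
\begin{equation}\label{eq:llc}
g(x)\,g(y)\,\le\, g\big((x+\alpha\one)\wedge y\big)\,g\big(x\vee(y-\alpha\one)\big)\qquad\text{for all }x,y\in\R^d,\ \alpha\ge0.
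\end{equation}
For Gaussian $\mtp$ models, two samples are enough in any dimension \cite{SH,LUZ}. Without a parametric assumption, $\mtp$ alone does not bound the likelihood \cite{HMRR}. Robeva, Sturmfels, Tran and Uhler \cite{RSTU} studied the two problems
\begin{align}
&\text{maximize }\ \ell(f)\ \text{ over log-concave $\mtp$ densities } f,\label{eq:P1}\\
&\text{maximize }\ \ell(f)\ \text{ over log-concave LLC densities } f.\label{eq:P2}
\end{align}

\noindent\textbf{Results.} We reprove their main result, \cite[Theorem 1.1]{RSTU}.

\begin{theorem}[Existence, uniqueness, and consistency]\label{thm:main}
Let $X_1,X_2,\dots$ be i.i.d.\ with density $f_0$ on $\R^d$, and take $x_i=X_i$. Almost surely:
\begin{itemize}
\item For every $n\ge3$, problem \eqref{eq:P1} has a solution, and any two solutions agree a.e.
\item For every $n\ge2$, problem \eqref{eq:P2} has a solution, and any two solutions agree a.e.
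\end{itemize}
For either problem, if $f_0$ lies in the model and $w_i=1/n$, then almost surely every sequence of solutions $\hat f_n$ converges to $f_0$ in Hellinger distance and in the Attouch--Wets metric.
\end{theorem}

\begin{remark}
The hypothesis that $f_0$ lies in the model appears in the abstract of \cite{RSTU} and is tacit in their theorem. It cannot be omitted: the uniform density on two disjoint closed balls is not a limit of log-concave densities in either metric.
\end{remark}

The proof in \cite{RSTU} first identifies the support of the MLE. It shows that the support is full-dimensional by alternating lattice operations and convex hulls $d-2$ times, and then follows this iteration to bound the maximum of the density. Existence and consistency are finally drawn from the variational theory of Royset and Wets \cite{RW}, applied to a class that depends on the sample. Consistency can also be approached as in \cite{PWM,CS}, by combining an eventual bound on $\sup\hat f_n$ with the Glivenko--Cantelli theorem for convex sets.

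Our proof replaces these steps by the study of one set, given in Definition~\ref{def:V}. Besides textbook analysis and the strong law of large numbers, it uses only the following standard fact \cite[Lemma~1]{CS}:
\begin{equation}\label{eq:tail}
\text{each log-concave density satisfies } f(x)\le e^{\beta-\gamma\|x\|} \text{ for some }\beta\in\R,\ \gamma>0.
\end{equation}

Several ideas are borrowed. Uniqueness via geometric means is from \cite{CSS}. We make that argument quantitative and obtain existence as in the Hilbert projection theorem, or in Csisz\'ar's construction of $I$-projections \cite{Csi}. The inequality behind our consistency proof is weak duality for the maximum entropy formulation of Koenker and Mizera \cite{KM}, and dual feasible points were used for existence in the Gaussian case in \cite{LUZ}. The vectors $z_I$ below are familiar from the theory of lift zonoids \cite{KoMo}. To our knowledge, the use of the set $V$ and the proof of consistency through a duality gap are new.

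\medskip
\noindent\textbf{Organization.} Section~\ref{sec:bound} bounds the likelihood. Section~\ref{sec:exist} derives existence and uniqueness, Section~\ref{sec:cons} treats consistency, and Section~\ref{sec:disc} contains closing comments. The passage between the two metrics is in Appendix~\ref{app:aw}, and Appendix~\ref{app:main} assembles Theorem~\ref{thm:main}.

\section{Boundedness of the likelihood}\label{sec:bound}

Let $\C$ be one of three classes of functions $\R^d\to[0,\infty)$: all log-concave functions, the log-concave $\mtp$ functions, or the log-concave LLC functions. We do not require these functions to integrate to one. By the form of its defining inequalities, $\C$ is closed under positive scaling, geometric means, and finite-valued pointwise limits of nets. It contains the standard Gaussian density, because in each coordinate the operations in \eqref{eq:mtp} and \eqref{eq:llc} preserve the sum of the two entries and do not increase their distance.

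\begin{definition}\label{def:V}
Let $\bar x=\sum_i w_ix_i$. The \emph{reflection set} of the sample with respect to $\C$ is
\[
V\,=\,\big\{v\in\R^d:\ g(\bar x+v)\,g(\bar x-v)\ge e^{2\ell(g)}\ \text{ for all } g\in\C\big\}.
\]
\end{definition}

This set is symmetric about the origin. It is convex, being an intersection of superlevel sets of log-concave functions of $v$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:bound}
\int g\ \ge\ \int_V\frac{g(\bar x+v)+g(\bar x-v)}{2}\,dv\ \ge\ \vol(V)\,e^{\ell(g)}\qquad\text{for all } g\in\C.
\end{equation}
So the likelihood of densities in $\C$ is bounded as soon as $V$ has positive volume. Each shape constraint gives a way to produce points of $V$. We write $|v|=(|v_1|,\dots,|v_d|)$.

\begin{lemma}\label{lem:V}
\leavevmode
\begin{itemize}
\item[(a)] For every $I\subseteq\{1,\dots,n\}$, the vector $z_I=\sum_{i\in I}w_i(x_i-\bar x)$ lies in $V$.
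\item[(b)] In the $\mtp$ case, $v\in V$ implies $|v|\in V$.
\item[(c)] In the LLC case, $v\in V$ implies $|v-t\one|-|t|\one\in V$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $h_i=1_{\{i\in I\}}-\sum_{k\in I}w_k\in[-1,1]$. For each choice of sign, the weights $w_i(1\pm h_i)$ are nonnegative, sum to one, and have barycenter $\bar x\pm z_I$. If $g\in\C$ and $\ell(g)>-\infty$, concavity gives $\log g(\bar x\pm z_I)\ge\sum_iw_i(1\pm h_i)\log g(x_i)$. Add the two inequalities.

(b) The minimum and maximum of $\bar x-v$ and $\bar x+v$ are $\bar x-|v|$ and $\bar x+|v|$. Apply \eqref{eq:mtp}.

(c) For $t\ge0$, apply \eqref{eq:llc} with $x=\bar x-v$, $y=\bar x+v$ and $\alpha=2t$. The two points on the right are $\bar x\mp(|v-t\one|-t\one)$. For $t<0$, replace $(v,t)$ by $(-v,-t)$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $u=x_2-x_1$ have nonzero coordinates. Then $\vol(V)>0$
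\begin{itemize}
\item in the $\mtp$ case, if $n\ge 3$ and for $v=x_3-x_1$ the ratios $v_1/u_1,\dots,v_d/u_d$ are distinct;
\item in the LLC case, if $u_1,\dots,u_d$ are distinct.
\end{itemize}
\end{proposition}

\begin{proof}
As $V$ is convex and symmetric, its linear span $W$ consists of the positive multiples of its points, and it suffices to show $W=\R^d$. By Lemma~\ref{lem:V}(a), $W$ contains each $x_i-\bar x$, and hence all differences of sample points. Let $a$ be orthogonal to $W$.

In the $\mtp$ case $v-tu\in W$ for all $t\in\R$. Thus $|v-tu|\in W$ by Lemma~\ref{lem:V}(b), and
\[
\sum_{j=1}^d a_j\,|v_j-tu_j|\,=\,0\qquad\text{for all }t\in\R.
\]
If $a_j\ne0$, then the $j$-th term is the only one that is not differentiable at $t=v_j/u_j$, which is impossible. So $a=0$.

In the LLC case choose $c>0$ with $cu\in V$. Lemma~\ref{lem:V}(c) gives $\sum_ja_j(|cu_j-t|-|t|)=0$ for all $t$, and the same argument at $t=cu_j$ shows $a_j=0$.
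\end{proof}

\begin{example}
Take the three points $0$, $\one$ and $(1,2,\dots,d)$. In the $\mtp$ case $W$ contains the curve $b(t)=(|1-t|,\dots,|d-t|)$. Its second difference $b(j-1)-2b(j)+b(j+1)$ is twice the $j$-th unit vector. Thus one application of the absolute value leads from a plane to all of $\R^d$.
\end{example}

\section{The MLE for a finite sample}\label{sec:exist}

The \emph{Hellinger distance} between two densities is given by $H(f,g)^2=\int(\sqrt f-\sqrt g)^2=2-2\int\sqrt{fg}$.

\begin{theorem}\label{thm:exist}
If $\vol(V)>0$, then $\ell$ has a maximizer among the densities in $\C$, and any two maximizers agree a.e.
\end{theorem}

\begin{proof}
The supremum $s$ of $\ell$ over these densities is finite, by \eqref{eq:bound} and the Gaussian example. Let $f,g\in\C$ be densities with finite log-likelihood. Then $m=\int\sqrt{fg}$ is positive by \eqref{eq:bound}, and $\sqrt{fg}/m$ is a density in $\C$. Hence $\frac12(\ell(f)+\ell(g))\le s+\log m\le s+m-1$, that is,
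\begin{equation}\label{eq:cauchy}
H(f,g)^2\,\le\,2s-\ell(f)-\ell(g).
\end{equation}
This proves uniqueness.

Now take densities $f_k\in\C$ with $\ell(f_k)\to s$. By \eqref{eq:cauchy}, $(\sqrt{f_k})$ is a Cauchy sequence in $L^2$. After passing to a subsequence, $f_k$ converges a.e.\ to a density. By Tychonoff's theorem, a subnet of this sequence converges at \emph{every} point to a function $\hat f:\R^d\to[0,\infty]$. It agrees with the a.e.\ limit, so $\int\hat f=1$. If $\hat f(x)=\infty$ for some $x$, then the inequality $f_k(\frac{x+y}2)^2\ge f_k(x)f_k(y)$ makes $\hat f$ infinite on $\{\frac{x+y}{2}:\hat f(y)>0\}$, a set of positive measure. Therefore $\hat f$ is finite. Pointwise convergence now gives $\hat f\in\C$ and $\ell(\hat f)=s$.
\end{proof}

\section{The MLE for large samples}\label{sec:cons}

In this section $x_i=X_i$ and $w_i=1/n$, and we write $\ell_n$ and $\bar X_n$ for $\ell$ and $\bar x$. Total positivity plays no further role. We show that all log-concave densities that fit the data at least as well as $f_0$ lie in one small Hellinger ball, centered at a shrunken kernel density estimate.

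\begin{theorem}\label{thm:cons}
Let $f_0$ be log-concave. Almost surely, every sequence of log-concave densities $f_n$ with $\ell_n(f_n)\ge\ell_n(f_0)$ satisfies $H(f_n,f_0)\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:tail}, the mean $\mu=\E X_1$ exists and $f_0\log f_0$ is integrable. In particular, $\ell_n(f_0)\to\int f_0\log f_0$ almost surely. Let $V_n$ be the reflection set of $X_1,\dots,X_n$ with respect to the class of all log-concave functions.

\emph{Step 1: the sets $V_n$ eventually contain a fixed ball.} For a Borel set $A\subseteq\R^d$, Lemma~\ref{lem:V}(a) and the strong law give
\[
V_n\ \ni\ z_n(A):=\frac1n\sum_{i=1}^n1_A(X_i)(X_i-\bar X_n)\ \longrightarrow\ z(A):=\E\big[1_A(X_1)(X_1-\mu)\big]\quad\text{a.s.}
\]
The vectors $z(A)$ span $\R^d$, since for $a\neq0$ the halfspace $A=\{x:a\cdot(x-\mu)>0\}$ has $a\cdot z(A)>0$. Fix $A_1,\dots,A_d$ for which they form a basis. Then there is a nonrandom ball $B$ centered at the origin such that, almost surely, $B\subseteq\conv\{\pm z_n(A_1),\dots,\pm z_n(A_d)\}\subseteq V_n$ for all large $n$.

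\emph{Step 2: the center of the Hellinger ball.} Fix $\lambda\in(0,1)$ and a sample with $B\subseteq V_n$ and $\ell_n(f_0)$ finite. Let $Y$ be uniform on $\{X_1,\dots,X_n\}$, let $U$ be independent of $Y$ and uniform on $B$, and let $q_n$ be the density of
\[
Z\,=\,(1-\lambda)Y+\lambda(\bar X_n+U).
\]
It is bounded and has compact support. Let $f$ be any log-concave density with $\ell_n(f)\ge\ell_n(f_0)$; it is bounded by \eqref{eq:tail}. Since $U$ is symmetric and takes values in $V_n$, we have $\E\log f(\bar X_n+U)\ge\ell_n(f)$. Also $\E\log f(Y)=\ell_n(f)$. So by concavity, $\int q_n\log f=\E\log f(Z)\ge\ell_n(f_0)$. With $\log r\ge2(1-r^{-1/2})$ we obtain
\[
H(f,q_n)^2\ \le\ \int q_n\log\frac{q_n}{f}\ \le\ \Delta_n:=\int q_n\log q_n-\ell_n(f_0).
\]
This applies to both $f=f_n$ and $f=f_0$, so $H(f_n,f_0)\le2\sqrt{\Delta_n}$.

\emph{Step 3: the radius.} Let $K$ be the uniform density on $\frac{\lambda}{1-\lambda}B$, and let $M$ be its maximum. The vector $Y+\frac\lambda{1-\lambda}U$ has density $p_n(x)=\frac1n\sum_iK(x-X_i)\le M$, and $Z$ arises from it by scaling by $1-\lambda$ and translating. Thus
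\[
\int q_n\log q_n\,=\,\int p_n\log p_n-d\log(1-\lambda).
\]
By the strong law and Fubini's theorem, almost surely $p_n\to p:=K*f_0$ a.e. Fatou's lemma for the nonnegative functions $p_n\log(M/p_n)$, followed by Jensen's inequality $p\log p\le K*(f_0\log f_0)$, gives
\[
\limsup_{n\to\infty}\int p_n\log p_n\ \le\ \int p\log p\ \le\ \int f_0\log f_0.
\]
Hence $\limsup_n\Delta_n\le-d\log(1-\lambda)$ almost surely, on an event that does not depend on the choice of $(f_n)$. Letting $\lambda$ run through $\frac12,\frac13,\dots$ finishes the proof.
\end{proof}

It remains to change the metric. With $\hypo f=\{(x,t)\in\R^d\times\R:t\le f(x)\}$, the \emph{Attouch--Wets distance} \cite[Section 3.1]{RW} is
\[
d_{\rm AW}(f,g)\,=\,\int_0^\infty\max_{\|z\|\le\rho}\big|\dist(z,\hypo f)-\dist(z,\hypo g)\big|\,e^{-\rho}\,d\rho .
\]
The next statement is in the spirit of \cite[Proposition 2]{CS}. A direct proof is in Appendix~\ref{app:aw}.

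\begin{proposition}\label{prop:aw}
If $f_0,f_1,f_2,\dots$ are log-concave densities and $H(f_n,f_0)\to0$, then $d_{\rm AW}(f_n,f_0)\to0$.
\end{proposition}

\begin{remark}
In \cite{RW} all functions are upper semicontinuous. This makes no difference here. Passing to the upper semicontinuous hull does not change $d_{\rm AW}$, and the hull of an MLE $\hat f$ is again an MLE. Indeed, by \cite[Theorems 7.4 and 7.5]{Roc}, the hull agrees with $\hat f$ off the boundary of the convex set $\{\hat f>0\}$, and for $y$ interior to that set it is the pointwise limit of $x\mapsto\hat f((1-\lambda)x+\lambda y)$ as $\lambda\downarrow0$. These functions lie in $\C$, so the hull is a density in $\C$ that dominates $\hat f$.
\end{remark}

\section{Discussion}\label{sec:disc}

The dependence constraints shape the argument only through parts (b) and (c) of Lemma~\ref{lem:V}. Part (a) and Theorem~\ref{thm:exist} alone recover the existence of the ordinary log-concave MLE \cite{CSS} whenever the sample affinely spans $\R^d$. Theorem~\ref{thm:cons} gives consistency of the MLE, whenever it exists, in every class of log-concave densities that contains $f_0$.

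The method does not describe the shape of the estimator, so it says nothing about the tent function conjecture of \cite{RSTU}. Nor does it treat misspecified models, for which the unconstrained log-concave theory is in \cite{CS,DSS}. It would be interesting to know whether the $\mtp$ constraint allows a better choice of $q_n$, and hence a rate of convergence that reflects this constraint.

\begin{thebibliography}{HMRR20}\small

\bibitem[CS10]{CS} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4:254--270, 2010.

\bibitem[Csi75]{Csi} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3:146--158, 1975.

\bibitem[CSS10]{CSS} M.~Cule, R.~Samworth and M.~Stewart. Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{J. R. Stat. Soc. Ser. B} 72:545--607, 2010.

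\bibitem[DSS11]{DSS} L.~D\"umbgen, R.~Samworth and D.~Schuhmacher. Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} 39:702--730, 2011.

\bibitem[FKG71]{FKG} C.~Fortuin, P.~Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22:89--103, 1971.

\bibitem[Gre56]{Gre} U.~Grenander. On the theory of mortality measurement II. \emph{Skand. Aktuarietidskr.} 39:125--153, 1956.

\bibitem[HMRR20]{HMRR} J.-C.~H\"utter, C.~Mao, P.~Rigollet and E.~Robeva. Optimal rates for estimation of two-dimensional totally positive distributions. arXiv:2006.07727, 2020.

\bibitem[KM98]{KoMo} G.~Koshevoy and K.~Mosler. Lift zonoids, random convex hulls and the variability of random vectors. \emph{Bernoulli} 4:377--399, 1998.

\bibitem[KM10]{KM} R.~Koenker and I.~Mizera. Quasi-concave density estimation. \emph{Ann. Statist.} 38:2998--3027, 2010.

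\bibitem[LUZ19]{LUZ} S.~Lauritzen, C.~Uhler and P.~Zwiernik. Maximum likelihood estimation in Gaussian models under total positivity. \emph{Ann. Statist.} 47:1835--1863, 2019.

\bibitem[Mur03]{Mur} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[PWM07]{PWM} J.~K.~Pal, M.~Woodroofe and M.~Meyer. Estimating a Polya frequency function$_2$. arXiv:0708.1064, 2007.

\bibitem[Roc70]{Roc} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[RSTU21]{RSTU} E.~Robeva, B.~Sturmfels, N.~Tran and C.~Uhler. Maximum likelihood estimation for totally positive log-concave densities. \emph{Scand. J. Stat.} 48:817--844, 2021. arXiv:1806.10120.

\bibitem[RW20]{RW} J.~O.~Royset and R.~J-B~Wets. Variational analysis of constrained M-estimators. \emph{Ann. Statist.} 48:2759--2790, 2020. arXiv:1702.08109.

\bibitem[Sam25]{Sam} R.~J.~Samworth. Nonparametric inference under shape constraints: past, present and future. arXiv:2509.26040, 2025.

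\bibitem[SH15]{SH} M.~Slawski and M.~Hein. Estimation of positive definite M-matrices and structure learning for attractive Gaussian Markov random fields. \emph{Linear Algebra Appl.} 473:145--179, 2015.

\bibitem[Wal02]{Wal} G.~Walther. Detecting the presence of mixing with multiscale maximum likelihood. \emph{J. Amer. Statist. Assoc.} 97:508--513, 2002.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:aw}}\label{app:aw}

\begin{proof}
By Cauchy--Schwarz, $\|f_n-f_0\|_1\le2H(f_n,f_0)\to0$. Choose $c>0$ so small that the set $\{y:\|y\|\le1/c,\ f_0(y)\ge2c\}$ has volume at least $2c$. For large $n$, its subset $S_n$ where $f_n\ge c$ has volume at least $c$.

Fix $\rho,\varepsilon>0$. Choose $\lambda\in(0,1)$ so small that $\lambda(2\rho+1/c)\le\varepsilon$ and $t^{1-\lambda}c^\lambda\ge t-\varepsilon$ for all $t\in[0,2\rho]$. Take $n$ so large that also $\|f_n-f_0\|_1<\varepsilon\lambda^dc$, and let $(f,g)$ be either $(f_n,f_0)$ or $(f_0,f_n)$.

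We claim that each $(x,t)\in\hypo f$ of norm at most $2\rho$ is within $3\varepsilon$ of $\hypo g$. This is clear if $t\le0$. If $t>0$, log-concavity gives $f\ge t^{1-\lambda}c^\lambda\ge t-\varepsilon$ on $(1-\lambda)x+\lambda S_n$. This set has volume at least $\lambda^dc$, so it contains a point $y$ with $g(y)\ge f(y)-\varepsilon\ge t-2\varepsilon$. As $\|y-x\|\le\varepsilon$, the claim follows.

Both hypographs contain the origin. So for $\|z\|\le\rho$, the distance from $z$ to either of them is at most $\rho$ and is determined by its points of norm at most $2\rho$. By the claim, the two distances differ by at most $3\varepsilon$. Thus the integrand in $d_{\rm AW}(f_n,f_0)$ tends to zero for every $\rho$. It is bounded by $\rho e^{-\rho}$, and dominated convergence applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
The hypotheses of Proposition~\ref{prop:full} involve only $X_1,X_2,X_3$, and only $X_1,X_2$ in the LLC case. They can fail only if one of the nonzero polynomials $u_j$, $u_j-u_k$, $u_jv_k-u_kv_j$ (with $j\ne k$) vanishes. Since the sample has a joint density, this has probability zero. So almost surely $\vol(V)>0$ for all weights, and for all $n\ge3$ under $\mtp$ and all $n\ge2$ under LLC. Theorem~\ref{thm:exist} gives existence and uniqueness.

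If $f_0$ lies in the model and $w_i=1/n$, then each $\hat f_n$ is a log-concave density with $\ell_n(\hat f_n)\ge\ell_n(f_0)$. By Theorem~\ref{thm:cons} and Proposition~\ref{prop:aw}, almost surely $H(\hat f_n,f_0)\to0$ and $d_{\rm AW}(\hat f_n,f_0)\to0$.
\end{proof}

\end{document}
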